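# Which temporal constraints on roles are decidable? A trichotomy for temporal description logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A role box describes how the roles between two objects may change over time. Rigid roles, interval-rigid roles and temporal role inclusions are examples. We classify all role boxes that are definable in monadic second-order logic and allow two objects to be unrelated. For each of them, exactly one of three cases holds:

- temporal $\mathcal{ALCI}$ is decidable;
- temporal DL-Lite is decidable but temporal $\mathcal{ALC}$ is not;
- temporal DL-Lite is undecidable.

The case can be computed from the role box. Every decidable case is ExpSpace-complete, or 2ExpSpace-complete with metric operators, just as without role constraints. In particular, the role inclusion $R\sqsubseteq\Diamond_F S$ makes temporal DL-Lite undecidable. This settles the decidability of Krom role inclusions with box operators.

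## 1. Introduction

Temporal operators can be applied freely to the concepts and axioms of standard description logics without losing decidability. The difficulty lies in roles. The general decidability results stop at the *monodic* fragment [10], which cannot say how a binary relation evolves. Beyond this fragment, the known results concern particular kinds of constraints.

- Temporal $\mathcal{ALC}$ is ExpSpace-complete with unconstrained roles and undecidable with rigid roles; see [8, 13].
- Temporal DL-Lite remains ExpSpace-complete with rigid roles (Artale, Kontchakov, Lutz, Wolter and Zakharyaschev [3]).
- Baader, Borgwardt, Koopmann, Ozaki and Thost [5] introduced *interval-rigid* names, which hold for at least $k$ consecutive moments whenever they hold. They obtained a 2ExpSpace bound for metric temporal $\mathcal{ALC}$. Thost [16] studied DL-Lite in this setting and asked about the effect of role inclusions.
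- Kontchakov, Ryzhikov, Wolter and Zakharyaschev [12], and later Artale et al. [2], obtained the strongest results for DL-Lite. It is undecidable with guarded Boolean temporal role inclusions. It is ExpSpace-complete with Horn temporal role inclusions, and with Krom role inclusions that use next-time and previous-time operators. To our knowledge, the Krom case with box operators has remained open.

Further fragments with restricted temporal operators on roles are studied in [1, 4].

We replace this case-by-case analysis with a necessary and sufficient condition for decidability, both for DL-Lite and for $\mathcal{ALC}$. The boundary does not follow the Horn/Krom distinction. For example, $R\sqsubseteq\Diamond_FS$ makes DL-Lite undecidable, while the stronger constraint $\{R\sqsubseteq\Diamond_FS,\ S\sqsubseteq\Diamond_FR\}$ leaves even $\mathcal{ALCI}$ decidable.

The proof treats an edge as a communication channel between its endpoints. Section 3 proves a structure theorem for upward-closed $\omega$-regular languages: a channel either has a simple normal form or contains one of three explicit obstructions. Section 4 turns the obstructions into undecidability proofs. Section 5 turns the normal form into an algorithm.

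## 2. Definitions and main theorem

### The logics

Time is $\mathbb Z$. An interpretation has a constant domain and interprets concept and role names at each moment. Individual names denote distinct elements that do not depend on time. A *role* is a role name or its inverse.

Concepts of **TALCI** are built from $\top$ and concept names using $\neg$, $\sqcap$, $\exists R.C$ and the temporal operators next ($\bigcirc_F$), previous ($\bigcirc_P$), until and since. Formulas are built from atoms $C\sqsubseteq D$, $C(a)$ and $R(a,b)$ using Boolean and temporal operators. A formula is satisfiable if it holds at time 0 in some interpretation. We use the usual abbreviations, with $\Diamond_F$ and $\Box_F$ referring to the strict future. The *metric* version allows intervals, written in binary, on until and since.

**TALC** is the fragment without inverse roles. **TDL-Lite** is the fragment in which every $\exists R.C$ with $C\ne\top$ occurs positively, counting the left side of $\sqsubseteq$ as a negation. This is temporal DL-Lite$_{bool}$ as in [3, 16], together with qualified existentials on right-hand sides, as in OWL 2 QL.

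A *knowledge base* is a formula saying that finitely many concept inclusions hold at all times and that one assertion $A(a)$ holds at time 0.

### Role boxes

Let $\Sigma$ be a finite set of roles closed under inverses, and let $\Gamma=2^\Sigma$. Words over $\Gamma$ of equal length are ordered by letterwise inclusion, and $x\wedge y$ is their letterwise intersection. The word $x^-$ is obtained by inverting every role in $x$. The *history* of a pair $(d,e)$ is the word $h_{de}\in\Gamma^{\mathbb Z}$ listing the roles that contain $(d,e)$ at each time.

A **role box** is a set $H\subseteq\Gamma^{\mathbb Z}$ that is defined by a monadic second-order (MSO) sentence over $(\mathbb Z,<)$, is closed under $h\mapsto h^-$, and contains the empty history $\emptyset^{\mathbb Z}$. An interpretation *respects* $H$ if all its histories lie in $H$. Every finite set of role inclusions with Boolean and metric temporal operators defines a role box, provided it allows a pair to be unrelated at all times.

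Like rigidity, a role box is a type of constraint that may be imposed on several groups of roles. Let $kH$ consist of $k$ independent copies of $H$ over disjoint sets of roles. The problem $\mathrm{Sat}(\mathcal L,H)$ asks whether a given $\mathcal L$-formula has a model respecting $kH$. Here $k$ is arbitrary, and the formula may also use unconstrained roles.

For $R\in\Sigma$, put
$$U_R=\{x\in\Gamma^{\mathbb Z}: x\ge h\text{ for some }h\in H\text{ with }R\in h(0)\}.$$
If $x$ lists the roles permitted between two elements, then $x\in U_R$ says that they can be joined by an $R$-edge at time 0.

We identify $x\in\Gamma^{\mathbb Z}$ with the pair consisting of its past half $x(-1)x(-2)\cdots$ and its future half $x(0)x(1)\cdots$. Consider three kinds of conditions on a word $z\in\Gamma^\omega$, where $p$ is ultimately periodic and $K$ is a regular language.

- **Always:** $z\ge p$.
- **Eventually:** $z(i)\supseteq p(i)$ for all but finitely many $i$.
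- **Recurrently:** for infinitely many $i\equiv c\pmod\ell$, the suffix $z[i,\infty)$ has a prefix in $K$.

A subset of $\Gamma^\omega$ is *basic* if it is defined by a finite conjunction of such conditions. A subset of $\Gamma^{\mathbb Z}$ is basic if it is a product of two basic sets.

A set is **tame** if it is a finite union of basic sets. It is **sparse** if these can be chosen without eventually-conditions and with every $p$ having only finitely many nonempty letters. A role box is tame, or sparse, if every $U_R$ is.

**Theorem 1 (Trichotomy).** *Let $H$ be a role box.*

1. *If $H$ is sparse, then $\mathrm{Sat}(\mathrm{TALCI},H)$ is ExpSpace-complete. Otherwise $\mathrm{Sat}(\mathrm{TALC},H)$ is undecidable.*
2. *If $H$ is tame, then $\mathrm{Sat}(\text{TDL-Lite},H)$ is ExpSpace-complete. Otherwise it is undecidable.*
3. *Given $H$, one can decide whether it is sparse and whether it is tame.*

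*Undecidability holds already for knowledge bases over $3H$. For the metric logics, replace ExpSpace by 2ExpSpace.*

### Standard tools

We use the following facts from the Büchi theory of infinite words [15].

**(F1)** MSO over $(\mathbb Z,<,0)$ is decidable. Every set of words it defines is effectively a finite union of products of two $\omega$-regular languages. Hence such a set can be defined at time 0 by a temporal formula with auxiliary propositions. Every nonempty $\omega$-regular language contains an ultimately periodic word.

**(F2)** For every $\omega$-regular $L$ there is a morphism $g$ from $\Gamma^+$ to a finite semigroup such that, if $g(f_i)=g(f_i')$ for all $i$, then $f_0f_1\cdots\in L\iff f_0'f_1'\cdots\in L$.

**(F3)** By Ramsey's theorem, the factors of any infinite product of nonempty words can be grouped so that all groups after the first have the same idempotent image under $g$.

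## 3. The structure theorem

Let $L\subseteq\Gamma^\omega$ be $\omega$-regular and upward closed. We define three obstructions. In each, $u,v,w$ are finite words and $|v|>0$.

- A **counter** is a triple $(u,v,s)$, with $s$ ultimately periodic, such that the words $z_n=uv^ns$ satisfy $z_m\wedge z_n\in L\iff m=n$.
- A **fork** is a triple $(u,v,w)$ with $|v|=|w|$ such that $u\{v,w\}^\omega\subseteq L$, but no word in $u\{v,w,v\wedge w\}^\omega$ with infinitely many blocks $v\wedge w$ lies in $L$.
- A **thread** is a pair $(u,v)$ such that $uv^\omega\in L$, but no word in $u\{v,\emptyset^{|v|}\}^\omega$ with infinitely many blocks $\emptyset^{|v|}$ lies in $L$.

**Theorem 2.** *If $L$ has no counter and no fork, it is tame. If $L$ has no counter and no thread, it is sparse.*

For the proof, assume that $L$ has no counter, and fix $g$ as in (F2).

### 3.1 Finitely many anchors

Call $p\in\Gamma^\omega$ an *anchor* of $x$ if $p\le x$ and $p[0,n)\,x[n,\infty)\in L$ for every $n\ge0$.

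**Lemma 3.** *There is a finite set $P$ of ultimately periodic words such that every $x\in L$ has an anchor in $P$.*

*Proof.* For $y\in\Gamma^\omega$, let $M_y$ be the set of minimal words in $\{f\in\Gamma^*:fy\in L\}$. By (F2) and (F3), there are only finitely many languages $M_y$, each is regular, and each arises from an ultimately periodic $y$. Let $N$ be a common pumping constant, and put
$$P=\{uv^\omega:|uv|\le N,\ |v|>0\}.$$

We first show that every $f\in M_y$ with $|f|\ge N$ is a prefix of a word in $P$. Take $y$ ultimately periodic. Write $f=uvw$ with $|uv|\le N$, $|v|>0$ and $uv^*w\subseteq M_y$. Choose a power $V$ of $v$ such that $wy=WY^\omega$ with $|V|=|W|=|Y|\ge|w|$. The words $z_n=uV^nWY^\omega$ lie in $L$, and for $m<n$,
$$z_m\wedge z_n=uV^m(W\wedge V)(Y\wedge V)^{n-m-1}(Y\wedge W)Y^\omega.\tag{1}$$

Choose $k\ge2$ such that $s^{k-1}=s^{2k-1}$ for every element $s$ of the semigroup. By (F2), membership of (1) in $L$ is the same for all positive multiples $m<n$ of $k$. Since $(uV^k,V^k,WY^\omega)$ is not a counter, these words lie in $L$. Fix such $m<n$.

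The word (1) lies below $uV^nwy$. By upward closure and minimality of $uV^nw$, it begins with $uV^nw$. Thus $W\ge V$ and $Y\ge V$. Moreover (1) lies below $uV^nY^\omega$, so $uV^nY^\omega\in L$.

Let $w'$ be the prefix of $V$ of length $|w|$. Then $w'\le w$, and
$$uV^mw'y\ \ge\ uV^{m+1}Y^\omega\ \ge\ uV^nY^\omega\in L.$$
Minimality of $uV^mw$ gives $w=w'$. So $f$ is a prefix of $uv^\omega$.

Now let $x\in L$. Define $p$ greedily: $p(n)$ is a minimal subset of $x(n)$ such that $p[0,n]\,x[n+1,\infty)\in L$. Then $p$ is an anchor of $x$. Also $p[0,n)\in M_{x[n,\infty)}$ for all $n$. Indeed, a strictly smaller word would, by upward closure, contradict the choice of $p(i)$ at the first position where it differs from $p$. Hence every long prefix of $p$ is a prefix of a member of $P$. Since $P$ is finite, $p\in P$. ∎

### 3.2 Reduction to prefix-independent languages

Let $L_p$ be the set of words with anchor $p$. Then $L=\bigcup_{p\in P}L_p$.

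Fix $p\in P$. Write $p=ab^\omega$ with $g(ab)=g(a)$. Take $a$ so long that every $p'\in P$ with $p'[0,|a|)\le a$ satisfies $p'\le p$. Write ${\uparrow}f$ for the set of words above $f$, and put
$$B={\uparrow}b,\qquad T=\{z\in B^\omega:az\in L\}.$$

If $z\in T$, then $az$ has an anchor $p'\in P$, and $p'\le p\le az$. By upward closure, $p$ is also an anchor of $az$. It follows that
$$L_p=({\uparrow}a)\,T.\tag{2}$$
For $c\in B$ and $z\in B^\omega$, we also have
$$acz\in L\iff abz\in L\iff az\in L.$$
The first equivalence uses the anchor $p$ and upward closure. The second uses $g(ab)=g(a)$. So membership in $T$ is unaffected by adding or deleting a prefix from $B^*$.

Call $E$ a *component* if $E=g^{-1}(e)\cap B^+\neq\emptyset$ for an idempotent $e$, and $E^\omega\subseteq T$. Components are closed under concatenation. Prefix independence, (F2) and (F3) give the following two facts.

**(a)** $T$ is the union of the finitely many sets $B^*E^\omega$, where $E$ is a component.

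**(b)** If $M\subseteq B^+$ is closed under concatenation and $f^\omega\in T$ for all $f\in M$, then $M^\omega\subseteq T$.

We need one more observation.

**(c)** Let $E$ be a component, and let $f\in EB^*$ satisfy $f^\omega\notin T$. Suppose $z$ is an infinite product in which every factor lies below $f$ or below a word of $E$, and infinitely many factors lie below $f$. Then $az\notin L$.

To see this, raise $z$ to a word $z'\in(E^*f)^\omega$. Since $f$ begins with a word of $E$, every word of $E^*f$ has image $g(f)$. Thus $az'\notin L$ by (F2), and therefore $az\notin L$.

### 3.3 No fork implies tame

Assume there is no fork, and fix $p$ and a component $E$.

**Step 1: closure under meets.** Let $E_j$ be the set of meets of $j$ equally long words of $E$, with repetitions allowed. Then $E\subseteq E_j\subseteq B^+$, the set $E_j$ is closed under concatenation, and each of its words lies below a word of $E$. We claim that
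$$(EE_j)^\omega\subseteq T\quad\text{for all }j\ge1.\tag{3}$$

This holds for $j=1$. Suppose it holds for $j$. Any $f\in EE_{j+1}$ can be written as $v\wedge w$ with $v,w\in EE_j$, and then $\{v,w\}^\omega\subseteq T$. If $f^\omega\notin T$, then $(a,v,w)$ is a fork by (c). So $f^\omega\in T$, and (b) gives (3) for $j+1$.

**Step 2: a periodic background.** Let $\ell$ be the greatest common divisor of the lengths of words in $E$. Every sufficiently large multiple of $\ell$ is such a length. Cut all words of $E$ into blocks of length $\ell$. Let $q$ be the meet of all these blocks, and let $D={\uparrow}q$. Then $E\subseteq D^+\subseteq B^+$. We claim that
$$(ED^*)^\omega\subseteq T.\tag{4}$$

By (b), it suffices to show $f^\omega\in T$ for $f\in ED^*$. Replacing $f$ by a power, we may assume that some $f'\in E$ has length $|f|$.

For each $i<\ell$ and each role $S\notin q(i)$, fix a word of $E$ that omits $S$ at a position congruent to $i$ modulo $\ell$. Let $k\in E$ be sufficiently long. For each $j<|f|$ and $S\notin q(j\bmod\ell)$, pad the corresponding fixed word on both sides with words of $E$. Since $k$ is long, the padding can be chosen so that the result has length $|kfk|$ and omits $S$ at position $|k|+j$.

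Let $m$ be the meet of these padded words and $kf'k$, all of which belong to $E$. Then
$$m\le k\,q^{|f|/\ell}\,k\le kfk.$$
By (3), $(km)^\omega\in T$. Hence $(kkfk)^\omega\in T$. Since $g(kf)=g(f)$, (F2) gives $f^\omega\in T$. This proves (4).

**Step 3: the normal form.** By (2), (a) and (4), $L_p$ is a finite union of sets $({\uparrow}a)B^*(ED^*)^\omega$. A word $x$ belongs to such a set exactly when, for some $c<\ell$ with $c\equiv|a|\pmod{|b|}$:

- $x\ge p$;
- $x[i,i+\ell)\ge q$ for all but finitely many $i\equiv c\pmod\ell$;
- $x[i,\infty)$ has a prefix in $E$ for infinitely many $i\equiv c\pmod\ell$.

Thus $L$ is tame.

### 3.4 No thread implies sparse

Assume there is no thread, and fix $p$ and a component $E$. Let $f\in EB^*$ and $k\in E$. If $f^\omega\notin T$, then (c), applied to $f^{|k|}$, shows that $(a,k^{|f|})$ is a thread. So $(EB^*)^\omega\subseteq T$ by (b). Consequently $L_p$ is a finite union of sets $({\uparrow}a)B^*(EB^*)^\omega$. Each is defined by $x\ge p$ and one recurrence condition.

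Let $P_0$ consist of the words in $P$ with finitely many nonempty letters. It remains to show $L=\bigcup_{p\in P_0}L_p$. Both sides are $\omega$-regular, so it suffices to consider ultimately periodic words $x=uv^\omega\in L$. Take $|v|$ at least as large as the eventual period of every word in $P$.

Since $(u,v)$ is not a thread, some $x'\le x$ in $L$ has infinitely many blocks $\emptyset^{|v|}$. Its anchor in $P$ must belong to $P_0$, and this word is also an anchor of $x$. This completes the proof of Theorem 2. ∎

### 3.5 Two-sided words

A *future section* of $U_R$ is a set $\{z:(y,z)\in U_R\}$, where the past half $y$ is fixed. Past sections are defined symmetrically. By (F1), there are finitely many sections. Each is $\omega$-regular and upward closed, and each arises from an ultimately periodic fixed half.

For a future section $L$, the set $X_L=\{y:\{y\}\times L\subseteq U_R\}$ is an intersection of finitely many past sections. Moreover $U_R=\bigcup_LX_L\times L$. Tame languages and sparse languages are each closed under finite intersections. Theorem 2 therefore gives:

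**Corollary 4.** *If $H$ is not tame, a section of some $U_R$ has a counter or a fork. If $H$ is not sparse, a section of some $U_R$ has a counter or a thread.*

## 4. Obstructions imply undecidability

**Proposition 5.** *If a section of some $U_R$ has a counter or a fork, satisfiability of TDL-Lite knowledge bases over $3H$ is undecidable. If it has a counter or a thread, the same holds for TALC.*

Since $U_{R^-}=\{x^-:x\in U_R\}$, we may assume that $R$ is a role name. We may also assume that the section is a future section. Otherwise, reverse time and absorb the fixed letter at position 0 into $u$. So let $L=\{z:(y,z)\in U_R\}$, with $y$ ultimately periodic.

### 4.1 Edges as channels

Messages will be words over an alphabet $\Lambda\supseteq\Gamma$. They are compared letterwise by a function $\mu:\Lambda^2\to\Gamma$.

For a counter or a fork, take $\Lambda=\Gamma$ and $\mu(\gamma,\delta)=\gamma\cap\delta$. For a thread, add a primed copy of $\Gamma$. Extend $\mu$ by $\mu(\gamma',\delta')=\gamma\cap\delta$, and give it the value $\emptyset$ when exactly one argument is primed.

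Let $S_j$ be the version of $S$ in copy $j\in\{0,1,2\}$ of $H$. Introduce concept names $O^j_\lambda$ and $I^j_\lambda$, for output and input letters $\lambda\in\Lambda$. In TDL-Lite, where $\Lambda=\Gamma$, use the inclusions
$$O^j_\gamma\sqsubseteq\neg\exists S_j,\qquad I^j_\gamma\sqsubseteq\neg\exists S_j^-\qquad(S\notin\gamma).\tag{5}$$
In TALC, use
$$O^j_\lambda\sqsubseteq\forall S_j.\neg I^j_\nu\qquad(S\notin\mu(\lambda,\nu)).\tag{6}$$
When $S$ is an inverse $Q^-$, write (6) in the equivalent form $I^j_\nu\sqsubseteq\forall Q_j.\neg O^j_\lambda$.

Either set of inclusions has the following effect. If the names $O^j$ spell a word on $d$ and the names $I^j$ spell a word on $e$, then the history of $(d,e)$ in copy $j$ lies below the result of applying $\mu$ to these words.

A *script* consists of an input $x\in\Lambda^\omega$ and at most two *calls* $(t_i,x_i,M_i)$. Here $t_i\in\mathbb Z$ is an offset, $x_i\in\Lambda^\omega$ is an output, and $M_i$ belongs to a finite set of *modes*. The *timeline* of a script has separate tracks for:

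- the word $(y,x)$, with origin 0;
- each word $(y,x_i)$, with origin $t_i$;
- a mark $M_i$ at $t_i$, for each call.

A *program* assigns to each mode a set of scripts whose set of timelines is MSO-definable over $(\mathbb Z,<,0)$.

An *execution* from mode $M$ is a finite or infinite tree labelled by scripts, with a script of $M$ at the root. A node has one child for each of its calls $(t_i,x_i,M_i)$. This child carries a script of $M_i$ whose input $\tilde x$ satisfies $\mu(x_i,\tilde x)\in L$.

**Lemma 6.** *From a program and a mode $M_0$, one can compute a knowledge base over $3H$, in the relevant logic, that is satisfiable exactly when there is an execution from $M_0$.*

*Proof.* For each mode $M$ and copy $j$, introduce names $A^j_M$ and $\mathrm{Call}^j_M$. Superscripts are taken modulo 3. By (F1), there is a role-free temporal concept $C^j_M$, with auxiliary names, expressing the following:

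> Relative to the present moment, this element carries the timeline of a script of $M$. The input is written with the names $I^j$. Call $i\in\{1,2\}$ is written with the names $O^{j+i}$ and $\mathrm{Call}^{j+i}$.

Take (5) or (6), the assertion $A^0_{M_0}(a)$, and the inclusions
$$A^j_M\sqsubseteq C^j_M,\qquad\mathrm{Call}^j_M\sqsubseteq\exists R_j.A^j_M.$$

In a model, every occurrence of $A^j_M$ supplies a script of $M$. Every call $(t_i,x_i,M_i)$ of that script supplies a successor with a script of $M_i$, say with input $\tilde x$. Relative to the time of the call, the connecting history contains $R$ at 0 and lies below $(y,\mu(x_i,\tilde x))$. Hence $\mu(x_i,\tilde x)\in L$. Unravelling from $a$ gives an execution.

Conversely, take the nodes of an execution as the domain. The root is $a$ and has origin 0 and copy index 0. The $i$th child of a node with origin $t$ and index $j$ has origin $t+t_i$ and index $j+i$. Write each timeline at its origin, with suitable auxiliary names, and make the appropriate $A^j_M$ true there. All other names are false.

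The condition $\mu(x_i,\tilde x)\in L$ supplies a history in $H$ that lies below $(y,\mu(x_i,\tilde x))$ and contains $R$ at 0. Shift it to the child's origin and use it for the tree edge, in the child's copy. Leave all other histories empty, apart from inverses. Every element has at most one neighbour in each copy, so (5) and (6) hold. The remaining axioms hold by construction. ∎

### 4.2 Forks and threads

For a thread $(u,v)$, let $w$ be the primed copy of $v$. For a fork, use its given word $w$. In both cases, words $x,\tilde x\in u\{v,w\}^\omega$ satisfy:

- $\mu(x,x)\in L$;
- $\mu(x,\tilde x)\notin L$ if they differ in infinitely many blocks.

Given $m$ Wang tiles, encode them by distinct words in $\{v,w\}^m$. Encode a one-way infinite row by $u$ followed by the codes of its tiles. Use a program with one mode. Its scripts have a row as input and one call, at offset 0. The output is a horizontally correct row that fits on top of the input row.

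A tiling of the plane gives an execution. Conversely, an execution is an infinite chain in which each output row agrees with the next input row in all but finitely many columns. For every $n$, the first $n$ output rows therefore form a correct tiling sufficiently far to the right. Arbitrarily large squares can be tiled, so the plane can be tiled by compactness. The tiling problem is undecidable [6].

### 4.3 Counters

A counter $z_n=uv^ns$ lets an edge transmit one natural number. Branching makes this sufficient. We use unary conjunctive grammars, which Bourgaux, Gnatenko and Thomazo [7] previously applied to temporal $\mathcal{EL}$.

In binary normal form [14], with the empty word disregarded, such a grammar has rules
$$X\to1\qquad\text{and}\qquad X\to Y_1Z_1\ \&\ \cdots\ \&\ Y_kZ_k.$$
The first rule lets $X$ generate the number 1. The second lets $X$ generate $n$ if, for every $i$, the number $n$ is a sum of positive numbers generated by $Y_i$ and $Z_i$. Jeż and Okhotin [11] proved that it is undecidable whether the start symbol generates any number.

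Take as modes the nonterminals and the nonempty sublists of conjuncts in right-hand sides. The scripts with input $z_n$, for $n\ge1$, are as follows.

| Mode | Calls |
|---|---|
| Nonterminal $X$ | None, if $n=1$ and $X\to1$ is a rule |
| Nonterminal $X$ | $(0,z_n,F)$, for a rule $X\to F$ of the second kind |
| List $F_1\&F_2$, where $F_1$ is one conjunct | $(0,z_n,F_1)$ and $(0,z_n,F_2)$ |
| Conjunct $YZ$ | $(0,z_i,Y)$ and $(i\lvert v\rvert,z_{n-i},Z)$, for some $0<i<n$ |

These timelines are MSO-definable. Quantify, on each track, the position where the blocks $v$ stop and $s$ begins. In the second and third rows, these positions coincide. In the last row, they coincide for the input and the second output. For the first output, the position lies exactly $|u|$ steps after the origin of the second output.

A child receiving $z_n$ must have input $z_n$, by the definition of a counter. Induct on $n$, and for lists on their length. This shows that there is an execution from $X$ with root input $z_n$ exactly when $X$ generates $n$. Lemma 6 now completes the proof of Proposition 5. ∎

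## 5. The decision procedure

Throughout this section, either $H$ is tame and the logic is TDL-Lite, or $H$ is sparse and the logic is TALCI. We extend the quasimodel method [8]. The new difficulty is that recurrence conditions require the endpoints of an edge to cooperate infinitely often.

### 5.1 Preparation

Naming subconcepts according to their polarity gives an equisatisfiable input of polynomial size with three parts:

- a role-free temporal concept $\varphi$ that holds for every element at all times;
- inclusions $A\sqsubseteq\exists R.A'$ and $A\sqsubseteq\forall R.A'$ that hold at all times;
- a temporal formula $\Psi$ over atoms $\top\sqsubseteq A$, $A(a)$ and $R(a,b)$.

In TDL-Lite, the universal inclusions instead have the form $A\sqsubseteq\forall R.\bot$.

Let $H^*$ be the role box for all roles of the input: the relevant copies of $H$, and a trivial sparse box for each unconstrained role name. The set $U_R$ for $H^*$ depends only on the copy containing $R$, because the other copies may have empty histories.

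The *trace* of an element lists its concept names at each time. For traces $\xi,\xi'$, let $\pi(\xi,\xi')(t)$ be the set of roles $S$ such that an $S$-edge from the first element to the second at time $t$ violates no universal inclusion, for $S$ or for $S^-$. The universal inclusions hold exactly when $h_{de}\le\pi(\xi_d,\xi_e)$ for all $d,e$. In TDL-Lite,
$$\pi(\xi,\xi')=\alpha(\xi)\wedge\alpha(\xi')^-,\tag{7}$$
where $\alpha(\xi)(t)$ lists the roles not forbidden by $\xi(t)$.

We use automata on $\mathbb Z$ with labelled states and with families of forward and backward acceptance sets. A *run* is a bi-infinite path that visits each forward set infinitely often in the future and each backward set infinitely often in the past. These automata recognise all sets defined by MSO sentences. A temporal formula with $n$ subformulas needs $2^{O(n)}$ states. We apply $\pi$ to paths through their labels, and write $A\in q$ if the label of $q$ contains $A$.

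Represent each $U_R$ as a finite union of basic sets, called its *options*. A recurrence condition of an option, shifted to origin $t$, depends only on $t$ modulo a fixed number. Call these finitely many shifted conditions *tasks*.

An interval of a word *shows* a task if it contains a factor of the required kind at a position with the required residue. A future task holds exactly when it is shown on intervals arbitrarily far in the future. Past tasks are symmetric.

**Lemma 7.** *For fixed $H$, one can construct an automaton with exponentially many states $Q$, accepting exactly the traces that always satisfy $\varphi$, and a relation $G_\beta\subseteq Q^2$ for each option $\beta$, with the following property. For all runs $r,r'$ and times $t$, the word $\pi(r,r')$, read with origin $t$, lies in $U_R$ if and only if some option $\beta$ of $R$ satisfies*
$$(r(t),r'(t))\in G_\beta\quad\text{and}\quad\pi(r,r')\text{ satisfies all tasks of }\beta\text{ at }t.\tag{8}$$

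*Proof.* Start with the usual automaton for $\varphi$. The two current states must determine whether the always-conditions and eventually-conditions of $\beta$ hold.

In the sparse case, these conditions concern a fixed finite window around $t$. Store the labels of that window in the state.

In the TDL-Lite case, such a condition holds for a meet exactly when it holds for both arguments. By (7), it suffices to store flags saying whether it holds, relative to the present, for $\alpha(\xi)$ and for $\alpha(\xi)^-$. Correctness of the flags is MSO-definable. It is checked by one fixed automaton for each copy of $H$. ∎

### 5.2 Certificates

A *certificate* consists of the following data.

- A nonempty set $\mathcal K$ of *colours*, consisting of the individual names of the input and some members of $Q^2$.
- Sets $\Theta_t\subseteq Q\times\mathcal K$ for $t\in\mathbb Z$. A path $r$ is a *$\kappa$-path* if $(r(t),\kappa)\in\Theta_t$ wherever it is defined.
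- For each colour $\kappa$, a run $s_\kappa$ that is a $\kappa$-path, called its *spine*.
- A set $J$ of triples $(\kappa,\kappa',\rho)$, where $\rho$ is a task.
- Cut points $\cdots<n_{-1}<n_0=0<n_1<\cdots$. The interval $[n_i,n_{i+1}]$ is a *future epoch* if $i\ge0$ and a *past epoch* otherwise.
- Histories $h_{ab}\in H^*$ for all individual names $a,b$.

It must satisfy four conditions.

**(C1)** Every member of $\Theta_t$ has a successor in $\Theta_{t+1}$ and a predecessor in $\Theta_{t-1}$ of the same colour. For an individual name $a$, the only state of colour $a$ in $\Theta_t$ is $s_a(t)$.

**(C2)** Suppose $(q,\kappa)\in\Theta_t$, $A\in q$, and $A\sqsubseteq\exists R.A'$ is an inclusion. Then there are $(q',\kappa')\in\Theta_t$ with $A'\in q'$ and an option $\beta$ of $R$ such that $(q,q')\in G_\beta$ and $(\kappa,\kappa',\rho)\in J$ for every task $\rho$ of $\beta$ at $t$.

**(C3)** On every future epoch $[m,n]$:

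- (i) every $(q,\kappa)\in\Theta_m$ has a $\kappa$-path to $s_\kappa(n)$;
- (ii) for every $(\kappa,\kappa',\rho)\in J$ with $\rho$ a future task, there are a $\kappa$-path $r$ and a $\kappa'$-path $r'$ on $[m,n]$, each beginning and ending on its spine, such that $\pi(r,r')$ shows $\rho$.

The mirror conditions hold on past epochs.

**(C4)** We have $h_{ba}=h_{ab}^-$ and $h_{ab}\le\pi(s_a,s_b)$. The formula $\Psi$ holds at 0 when assertions are evaluated using $s_a$ and $h_{ab}$, and $\top\sqsubseteq A$ at time $t$ means that every state occurring in $\Theta_t$ contains $A$.

**Lemma 8.** *The input is satisfiable if and only if it has a certificate.*

*Proof. From a model to a certificate.* Choose a run $r_d$ for the trace of each element $d$. Give each named element its name as colour.

Fix nonprincipal ultrafilters on the positive and on the negative integers. Colour each unnamed $d$ by the pair of limits of $r_d$ along these ultrafilters. The limits exist because $Q$ is finite. Runs of elements with the same colour then agree infinitely often in both directions.

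Let $\mathcal K$ be the set of colours that occur, and let $\Theta_t$ contain all pairs $(r_d(t),\kappa(d))$. As $s_\kappa$, take the run of any element of colour $\kappa$. Put $(\kappa(d),\kappa(e),\rho)$ in $J$ whenever $\pi(r_d,r_e)$ satisfies $\rho$. Use the model's histories for named pairs. Conditions (C1) and (C4) are immediate, and (C2) follows from Lemma 7.

Given a cut point $m\ge0$, each requirement in (C3) can be met for all sufficiently large $n$.

For (i), follow the run of an element realising $(q,\kappa)$ until it meets the spine, and then follow the spine.

For (ii), take elements $d,e$ witnessing the triple. Start on the two spines and switch to $r_d$ and $r_e$ when these are met. After both switches, wait until $\rho$ has been shown. Then let each path return to its spine at the next meeting.

There are finitely many requirements, so the next cut point can be chosen to satisfy them all. Past epochs are constructed symmetrically.

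*From a certificate to a model.* We proceed in stages. At each stage there are a window $[n_{-i},n_i]$ and finitely many elements. Each element $d$ has a colour $\kappa(d)$ and a bi-infinite $\kappa(d)$-path $r_d$ that agrees with its spine outside the interior of the window. Values inside the window are never changed later.

Begin with the named elements, their spines and the window $[0,0]$. There are three kinds of jobs.

1. **Realise $(q,\kappa)\in\Theta_t$.** Add an element of colour $\kappa$ whose path passes through $q$ at $t$ and joins its spine in both directions. Such a path exists: use (C1) to reach the start of a future epoch and then use (C3)(i), and argue symmetrically for the past.
2. **Provide a witness.** Suppose $t$ is in the window, $A\in r_d(t)$, and $A\sqsubseteq\exists R.A'$ is an inclusion. Take $(q',\kappa')$ and $\beta$ from (C2). Add a new element $e$ realising $(q',\kappa')$ at $t$, as in job 1. Record an edge $(d,e)$ with data $(t,R,\beta)$.
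3. **Show a task.** Given a recorded edge $(d,e)$ and one of its tasks, take the first epoch beyond the window on the task's side. On that epoch, replace $r_d$ and $r_e$ by the paths from (C3)(ii).

After each job, enlarge the window on both sides to contain all deviations from the spines and the time $t$ used by the job, if any. On each side, include a further stretch in which every spine visits all acceptance sets for that side. Only countably many jobs arise. Schedule them so that every job of the first two kinds is performed once and every job of the third kind infinitely often.

The paths converge pointwise. Their limits are runs because of the added stretches. The paths of named elements never change, by (C1).

Every recorded edge $(d,e)$ satisfies (8) in the limit. Hence there is $h_{de}\in H^*$ with $R\in h_{de}(t)$ and $h_{de}\le\pi(r_d,r_e)$. Give the edge this history and its reverse the inverse history. These choices do not conflict, since every edge was created with a new endpoint. Use the given histories for named pairs and the empty history for all remaining pairs.

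This interpretation respects $H^*$ and satisfies $\varphi$ and all the inclusions. At each time $t$, it realises exactly the coloured states in $\Theta_t$. By (C4), it satisfies $\Psi$. ∎

### 5.3 Complexity

Encode a certificate as a bi-infinite word. The letter at time $t$ records:

- $\mathcal K$, $J$, $\Theta_t$ and the current states of the spines;
- the sign of $t$, its relevant residues, and whether it is a cut point;
- the current states of the paths required by (C3), and of finite automata checking that the tasks are shown;
- the letters $h_{ab}(t)$, and the states of automata checking $h_{ab}\in H^*$ and $\Psi$.

Each epoch requires at most $|Q||\mathcal K|+2|J|$ paths. A letter therefore has size polynomial in the sizes of the input, the automata and the list of tasks.

Correctness consists of conditions on consecutive letters, a condition at the origin, and polynomially many requirements that something happen infinitely often in one direction. To decide whether a correct word exists, guess its origin letter and a lasso in each direction, storing only a constant number of letters. By Savitch's theorem, this takes deterministic space polynomial in the sizes just listed.

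For fixed $H$, this is exponential space. Unfolding the metric operators in $\varphi$ and $\Psi$ produces exponentially many distinct subformulas, so the metric versions take doubly exponential space.

### 5.4 Proof of Theorem 1

The upper bounds have just been proved. The matching lower bounds hold for temporal DL-Lite without role constraints: see [3] for ExpSpace, and [16], adapting [9], for 2ExpSpace. The undecidability statements follow from Corollary 4 and Proposition 5.

A problem cannot be both decidable and undecidable, so the converses of Corollary 4 hold as well:

> $H$ is tame exactly when no section has a counter or a fork. It is sparse exactly when no section has a counter or a thread.

To decide tameness, search in parallel for tame representations of all the $U_R$ and for a counter or fork in a section with an ultimately periodic fixed half. Every candidate has a finite description. Its correctness is an MSO statement, so it can be checked by (F1). Exactly one search succeeds. Sparseness is decided in the same way. ∎

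## 6. Consequences

### Examples

The table gives a description of $U_R$ or an obstruction for each role box. The other roles are handled in the same way. The obstructions use the empty past half, except for rigidity, where $R$ holds throughout the past.

| Role box | Class | Reason |
|---|---|---|
| $R$ is $k$-interval-rigid | Sparse | $R$ holds on one of $k$ intervals around 0 |
| $R\sqsubseteq\Diamond_FS,\ S\sqsubseteq\Diamond_FR$ | Sparse | $R$ holds at 0, and $R$ and $S$ both recur |
| $R$ is rigid | Tame, not sparse | $R$ always holds; thread $(\varepsilon,\{R\})$ |
| $R\sqsubseteq\Diamond_F\Box_FS$ | Tame, not sparse | $R$ at 0 and eventually always $S$; thread $(\{R\},\{S\})$ |
| $R\sqsubseteq\Diamond_FS$ | Not tame | Counter $z_n=\{R\}\emptyset^n\{S\}\emptyset^\omega$ |
| $R\sqsubseteq\Diamond_F\Box_F(S\sqcup S')$ | Not tame | Fork $(\{R\},\{S\},\{S'\})$ |

If $H$ is closed under $\wedge$, so is every section. There can then be no counter or fork, and $H$ is tame. This explains the decidability of Horn role boxes.

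### Krom role inclusions

**Corollary 9.** *Satisfiability in temporal DL-Lite with Boolean concept inclusions, Krom role inclusions, and next-time and box operators is undecidable. This holds with global inclusions and without qualified existentials, that is, for the logic $\text{DL-Lite}^{\Box\bigcirc}_{bool/krom}$ of [2].*

*Proof.* Apply Theorem 1 to three copies of $R\sqsubseteq\Diamond_FS$. Replace each copy by the Krom inclusions
$$\top\sqsubseteq S\sqcup\bar S,\qquad R\sqcap\Box_F\bar S\sqsubseteq\bot,$$
with $\bar S$ fresh. They imply the original inclusion. Conversely, a model of the original inclusion satisfies them when $\bar S$ is the complement of $S$.

Replace every $A\sqsubseteq\exists R.A'$ by $A\sqsubseteq\exists Q$, $Q\sqsubseteq R$ and $\exists Q^-\sqsubseteq A'$, with $Q$ fresh. Finally, put the role-free temporal concepts into the standard clausal form using next-time and box operators and their past versions [2]. Each step preserves satisfiability. ∎

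### Role inclusions with interval-rigid roles

The next result answers Thost's question [16] for the full metric logic.

**Corollary 10.** *Consider metric TDL-Lite with rigid and interval-rigid names, with interval lengths in binary.*

1. *Adding global role inclusions $R_1\sqcap\dots\sqcap R_m\sqsubseteq S$, where $m\ge1$ and $S$ is a role or $\bot$, leaves satisfiability 2ExpSpace-complete. Here all role constraints are part of the input.*
2. *Adding global role inclusions $R\sqsubseteq S$ and $R\sqsubseteq\bigcirc_FS$ makes satisfiability undecidable, even without metric operators or rigid names.*

*Proof.* (1) Rigidity and interval-rigidity of concepts can be included in $\varphi$. Let $N$ be the largest interval length.

Given a legal history $h$, define $h'\le h$ as follows. Keep every role that holds at all times. For each other role, keep only its maximal interval containing 0, if there is one, intersected with $[-N,N]$. Then $h'(0)=h(0)$, and rigidity and interval-rigidity are preserved.

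The role inclusions are also preserved. If all premises hold in $h'$ at a time $t\in[-N,N]$, they hold in $h$ throughout the interval between 0 and $t$, and so does the conclusion. If they hold in $h'$ outside this window, they and the conclusion hold at all times.

Thus membership of $x$ in $U_R$ depends only on $x[-N,N]$ and the set of roles that occur in every letter of $x$. It can be tested by enumerating the reduced histories $h'$. By (7), the property in Lemma 7 is obtained by storing this information for $\alpha(\xi)$, with one option per role and no tasks. All the automata have at most doubly exponential size. Sections 5.2 and 5.3 give 2ExpSpace, and hardness is inherited from [16].

(2) Take $R\sqsubseteq\bigcirc_F^3R$ and $R\sqsubseteq S$, with $S$ 2-interval-rigid. The future section of $U_R$ with empty past has the fork
$$u=\{R,S\}\{S\},\qquad v=\{S\}\{R,S\}\emptyset,\qquad w=\emptyset\{R,S\}\{S\}.$$
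Indeed, $R$ and $S$ must hold at every nonnegative multiple of 3, and $S$ must extend to an adjacent moment. A block $v\wedge w$ prevents this. Apply Theorem 1, and use auxiliary roles to split $\bigcirc_F^3$ into single steps. ∎

Part 1 does not use the replacement of interval-rigid roles by interval-rigid concepts in [16, Lemma 1]. That replacement does not force the two endpoints to share an interval. For example,
$$(\exists S\sqcap\neg\bigcirc_P\exists S)(a)\ \wedge\ (\exists S^-\sqcap\bigcirc_F\exists S^-\sqsubseteq\bot)$$
is unsatisfiable when $S$ is 2-interval-rigid. It is satisfiable when only the concepts $\exists S$ and $\exists S^-$ are required to be 2-interval-rigid.

### Scope

The classification covers constraints on the history of a pair of objects that allow the empty history. It does not cover number restrictions, or axioms such as $\top\sqsubseteq R\sqcup S$ that force every pair to be related. In particular, it does not subsume the upper bound for next-time Krom inclusions in [12]. The complexity bounds in Theorem 1 are for fixed $H$. Decidability also holds when a tame or sparse $H$, as appropriate, is part of the input, since its normal form can be computed.
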